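\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\e}{\mathrm{e}}
\newcommand{\f}{\mathrm{f}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\BB}{\mathbb{B}}

\begin{document}
\title{A short proof of the atomic decomposition of crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lecouvey and Lenart realized Lascoux's atomic decomposition of the Kostka-Foulkes polynomials on a modified crystal graph, whose components are intervals in the dominance order. They obtained the same description of the components in types $B$, $C$, and $D$, in a stable range. We give a short proof of their theorem, in the same generality and for the four types at once. By passing through nondominant weights, we replace the classification of short intervals with one statement about squares. This statement is in turn derived from a description of the crystals of type $A_2$.
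\end{abstract}

\maketitle

\section{Introduction}

According to Lascoux \cite{Las}, the type $A$ Kostka-Foulkes polynomials $K_{\lambda,\mu}(t)$ are sums of shifted \emph{atomic polynomials} with nonnegative coefficients. A complete proof, based on \emph{cyclage} and \emph{catabolism}, was given by Shimozono \cite{Shi}. Lecouvey and Lenart \cite{LL} then placed the result in the setting of crystals. They conjugate the Kashiwara operator $\tilde f_1$ by the Weyl group, and obtain a \emph{modified crystal graph} $\BB(\lambda)^+$ on the vertices of dominant weight in $B(\lambda)$. Their main result \cite[Theorems~6.5 and~6.8]{LL} has two parts:
\begin{itemize}
\item in type $A$, and in a stable range in types $B$, $C$, $D$, the weight map identifies each component of $\BB(\lambda)^+$ with a lower interval of dominant weights;
\item in type $A$, the atomic polynomials count the maximal vertices of the components by \emph{charge}.
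\end{itemize}
The purpose of this paper is to give a simpler proof of both parts.

The proof in \cite{LL} has two long stages. The first establishes commutation relations for the modified operators. Those of type $A_3$ are proved by induction along cyclage, with a separate case analysis for tableaux with two rows. The second stage lists the intervals spanned by two covers, or two cocovers, of a dominant weight, following Brylawski \cite{Bry} in type $A$ and extending his list to the other types. Each of these intervals is then lifted to the crystal.

There have been several later approaches. Patimo \cite{Pat} deduced from \cite{LL} that, in type $A$, the atoms are generated by the Weyl group and one Kashiwara operator; we borrow from him the idea of working with whole Weyl group orbits. He also indicated how to replace cyclage in the first stage with a computation in string coordinates, leaving the second stage as it is. Plaza and Sagurie \cite{PS} reproved Lascoux's positivity via \emph{pre-canonical bases}. Arias, Plaza, and Sagurie \cite{APS} derived it from a tableau formula for \emph{Catalan functions}, and matched their tableaux with the maximal vertices provided by \cite{LL}. For $t=1$, Hindi and Sch\"utzer \cite{HS} proved positivity for all Dynkin diagrams which are paths, with no restriction on the rank. These proofs of positivity concern polynomials and characters, rather than the components of $\BB(\lambda)^+$.

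After recalling the background in Section~\ref{sec:back}, we prove two lemmas on dominant weights in Section~\ref{sec:poset}. They allow us to use a square with corners $\mu$, $\mu+\alpha$, $\mu+\beta$, $\mu+\alpha+\beta$ in place of each of the intervals mentioned above. The upper corners need not be dominant. As a consequence, the extra cover of types $C$ and $D$ turns into the type $A$ move $(0,0)\mapsto(1,-1)$, and requires no new relation.

In Section~\ref{sec:ops} we lift these squares to the crystal. The only tool is a statistic which cuts a crystal of type $A_2$ into hexagons. The commutation relation of type $A_3$ is a formal consequence of the one of type $A_2$, and its converse comes down to the fact that no integer lies strictly between two consecutive ones.

In Section~\ref{sec:proof} a single induction shows both that a component has only one maximal vertex, and that it contains no weight twice. This gives the two parts of the result, which are Theorems~\ref{thm:main} and~\ref{thm:t}. We close with some remarks in Section~\ref{sec:rem}. No lemma of \cite{LL} is assumed. Besides standard facts on weights and crystals, we use only the classical theorem of Lascoux and Sch\"utzenberger on charge, and this only for the grading in type $A$.

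\section{Background and definitions}\label{sec:back}

\subsection{Weights and crystals}

We consider a root system of type $A_{n-1}$, $B_n$, $C_n$ (with $n\ge2$), or $D_n$ (with $n\ge4$), and weights $\gamma=(\gamma_1,\ldots,\gamma_n)\in\mathbb{Z}^n$; in type $A$ these are weights of $\mathfrak{gl}_n$. The simple roots are $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<n$, together with $\alpha_n=\varepsilon_n$, $2\varepsilon_n$, $\varepsilon_{n-1}+\varepsilon_n$ in types $B$, $C$, $D$, respectively. The Weyl group $W$ contains the symmetric group $\Sym_n=\langle s_1,\ldots,s_{n-1}\rangle$. We write $\gamma\le\gamma'$ if $\gamma'-\gamma$ is a sum of simple roots, and $\gamma^+$ for the dominant element of $W\gamma$, so that $\gamma\le\gamma^+$. The poset of dominant weights below a dominant weight $\nu$ is denoted by $[\widehat0,\nu]$, and its covering relation by $\lessdot$.

Throughout, $\lambda$ is a partition with at most $n$ parts. It is arbitrary in type $A$, and otherwise it lies in the \emph{stable range} of \cite{LL}:
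\begin{equation}\label{stable}
|\lambda|<2n\ \text{ in type }B_n\,,\qquad |\lambda|<2n-1\ \text{ in type }C_n\,,\qquad |\lambda|<n\ \text{ in type }D_n\,.
\end{equation}
Let $B(\lambda)$ be the crystal of highest weight $\lambda$, with Kashiwara operators $\tilde e_i,\tilde f_i$, and let $B(\lambda)^+$ be its set of vertices of dominant weight. Every weight $\gamma$ of $B(\lambda)$ is in the convex hull of $W\lambda$, so
\begin{equation}\label{norm}
|\gamma_1|+\cdots+|\gamma_n|\le|\lambda|\,.
\end{equation}
The dominant weights of $B(\lambda)$ are the elements of $[\widehat0,\lambda]$. They are all partitions; in type $D$ their last coordinate vanishes, by \eqref{stable} and \eqref{norm}.

We will use the following standard facts, see \cite{BS,Kas}.
\begin{enumerate}
\item[(C1)] The group $W$ acts on $B(\lambda)$, with $s_i$ reversing each $i$-string, and $\wt(wb)=w\,\wt(b)$. If $w$ fixes $\wt(b)$ then it fixes $b$, because the stabilizer of a dominant weight is generated by simple reflections. In particular, each orbit meets $B(\lambda)^+$ exactly once.
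\item[(C2)] If $\alpha_i$ and $\alpha_j$ are orthogonal, each component for the colors $i,j$ is the product of an $i$-string and a $j$-string. In particular, $s_j$ commutes with $\tilde e_i$ and $\tilde f_i$.
\item[(C3)] For $k\le n$, each component for the colors $1,\ldots,k-1$ is the crystal of semistandard tableaux of some shape in the letters $1,\ldots,k$. Up to a common additive constant, the first $k$ coordinates of the weight give the content.
\end{enumerate}
The \emph{row word} of a tableau is read from left to right, starting with the bottom row. To apply $\tilde f_i$ (respectively $\tilde e_i$), one matches letters $i+1$ with later letters $i$ like parentheses, and changes the last unmatched $i$ (respectively the first unmatched $i+1$).

\subsection{Atomic decompositions}

Let $\rho^\vee$ be the half sum of the positive coroots. The atomic polynomials $A_{\lambda,\nu}(t)$ are determined by the unitriangular system
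\begin{equation}\label{atomic}
K_{\lambda,\mu}(t)=\sum_{\mu\le\nu\le\lambda}t^{\langle\nu-\mu,\rho^\vee\rangle}A_{\lambda,\nu}(t)\,,
\end{equation}
in which $\mu$ and $\nu$ are dominant.

\begin{definition}[\cite{LL}]
An \emph{atomic decomposition} of $B(\lambda)$ is a partition of $B(\lambda)^+$ into blocks, each of which contains a vertex $h$ such that $\wt$ maps the block bijectively onto $[\widehat0,\wt(h)]$. It is \emph{$t$-atomic} for a statistic $\mathrm{c}$ with values in $\mathbb{Z}_{\ge0}$ if $A_{\lambda,\nu}(t)$ is the sum of $t^{\mathrm{c}(h)}$ over those vertices $h$ which have weight $\nu$.
\end{definition}

\section{Two lemmas on dominant weights}\label{sec:poset}

Let $\mu\in[\widehat0,\lambda]$ have $\ell$ nonzero parts. Let $\Delta_\mu$ consist of the simple roots $\alpha_i$ with $i<\ell$, together with
\[
\alpha_{n-1}\ \text{ in types $C$ and $D$, if }\ell\le n-2\,;\qquad\quad \alpha_n\ \text{ in type $B$, if }\ell<n\,.
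\]

\begin{definition}
Let $\alpha_i,\alpha_k\in\Delta_\mu$ with $i<k$; note that $i<\ell$. The associated \emph{adapted pair} $(\alpha,\beta)$ is given by $\beta:=\alpha_k$ and
\[
\alpha:=\varepsilon_i-\varepsilon_k\ \text{ if }\mu_{i+1}=\mu_k\,,\qquad\quad\alpha:=\alpha_i\ \text{ if }\mu_{i+1}>\mu_k\,.
\]
\end{definition}

In the first case $\mu_k>0$, so $k<\ell$ and $\alpha+\beta=\varepsilon_i-\varepsilon_{k+1}$. In the second case $\alpha$ and $\beta$ involve disjoint sets of coordinates. The reflection argument in the next proof is well known, cf.\ \cite{Bro}; it is also used in \cite{APS,HS}.

\begin{lemma}\label{lem:join}
Let $\nu$ be a dominant weight.
\begin{enumerate}
\item If $\alpha\in\Delta_\mu$ and $\mu+\alpha\le\nu$, then $(\mu+\alpha)^+\le\nu$.
\item If $(\alpha,\beta)$ is an adapted pair, $\mu+\alpha\le\nu$, and $\mu+\beta\le\nu$, then $(\mu+\alpha+\beta)^+\le\nu$.
\end{enumerate}
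\end{lemma}

\begin{proof}
Let $\gamma$ be $\mu+\alpha$ in (1) and $\mu+\alpha+\beta$ in (2). We have $\gamma\le\nu$; in (2) this holds because no simple root occurs in both $\alpha$ and $\beta$. The entries of $\gamma-\mu$ are $0$ or $\pm1$, and a $-1$ precedes a $1$ only in the positions $i+1,k$ of an adapted pair with $\mu_{i+1}>\mu_k$. Moreover, $\gamma$ has no negative entry, except possibly $\gamma_n=-1$ in types $C$ and $D$. Hence
\begin{equation}\label{almost}
\langle\gamma,\delta^\vee\rangle\ge-1\quad\text{for every positive root }\delta\,.
\end{equation}
Now consider any nondominant $\gamma\le\nu$ satisfying \eqref{almost}, and choose $j$ with $\langle\gamma,\alpha_j^\vee\rangle=-1$. Then $\langle\nu-\gamma,\alpha_j^\vee\rangle>0$, so $\alpha_j$ occurs in $\nu-\gamma$, and $s_j\gamma=\gamma+\alpha_j\le\nu$. As $s_j$ permutes the positive roots other than $\alpha_j$, the weight $s_j\gamma$ again satisfies \eqref{almost}. By iterating we reach $\gamma^+$.
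\end{proof}

The second lemma can be extracted from Stembridge's description of covers \cite{Ste}, but a direct argument is just as quick.

\begin{lemma}\label{lem:cover}
If $\mu\lessdot\nu\le\lambda$, then $\nu-\mu$ is either $\varepsilon_i-\varepsilon_j$ with $i<j$, or $\varepsilon_{\ell+1}+\varepsilon_{\ell+2}$ in types $C$ and $D$, or $\varepsilon_{\ell+1}$ in type $B$.
\end{lemma}

\begin{proof}
It suffices to show that some $\alpha\in\Delta_\mu$ occurs in $\nu-\mu$. Indeed, then $\nu=(\mu+\alpha)^+$ by Lemma~\ref{lem:join}~(1), so the partition $\nu$ is obtained by sorting the absolute values of the entries of $\mu+\alpha$.

Assume the contrary, and let $\sigma_j:=\sum_{a\le j}(\nu_a-\mu_a)$. The coefficient of $\alpha_j$ in $\nu-\mu$ is $\sigma_j$ or $\sigma_j/2$. Thus $\sigma_j=0$ for $j<\ell$, and since $\sigma_\ell\le\cdots\le\sigma_n$, we have $\sigma_n>0$. In type $A$ this is impossible. In type $B$ it forces $\ell=n$, so $\nu_n\ge2$ and $|\nu|\ge2n$. In types $C$ and $D$ we must have $\ell\ge n-1$, for otherwise $\sigma_{n-1}=0$, which gives $\nu_{n-1}=\nu_n=0$ and $\sigma_n=0$. As $\sigma_n$ is even in these types, we get $\nu_{n-1}+\nu_n\ge3$, so $|\nu|\ge2n-1$. These bounds contradict \eqref{stable} and \eqref{norm}.
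\end{proof}

\section{Squares of modified crystal operators}\label{sec:ops}

\subsection{The operators and the graph}

For a positive root $\alpha\in W\alpha_1$, Lecouvey and Lenart set $\f_\alpha:=w\tilde f_1w^{-1}$, where $w$ has minimal length subject to $w\alpha_1=\alpha$. In type $B$ they also use $\f_{\varepsilon_i}:=w\tilde f_nw^{-1}$, where $w=s_i\cdots s_{n-1}$.\footnote{The definition in \cite{LL} allows any $w$ with $w\alpha_n=\varepsilon_i$. We fix the one used in the computations there.} The operators $\e_\alpha$ are defined likewise, so $\f_\alpha b=b'$ if and only if $\e_\alpha b'=b$. The graph $\BB(\lambda)^+$ has vertex set $B(\lambda)^+$, and an edge $b\dashrightarrow\f_\alpha b$ whenever $\wt(\f_\alpha b)\lessdot\wt(b)$.

The elements of $W$ fixing $\varepsilon_1$ and $\varepsilon_2$ form the group $\langle s_3,s_4,\ldots\rangle$, which commutes with $\tilde e_1$ by (C2). So for all $i\ne j$ we can define
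\[
\e_{ij}:=w\tilde e_1w^{-1}\,,\qquad\text{where }w\varepsilon_1=\varepsilon_i\text{ and }w\varepsilon_2=\varepsilon_j\,.
\]
This operator adds $\varepsilon_i-\varepsilon_j$ to the weight. Since $s_1\tilde e_1s_1=\tilde f_1$, its partial inverse is $\f_{ij}:=\e_{ji}$.

For $i<j$ we have $\f_{\varepsilon_i-\varepsilon_j}=\f_{ij}$. Indeed, a permutation of length $i+j-3\le2n-4$ sends $(\varepsilon_1,\varepsilon_2)$ to $(\varepsilon_i,\varepsilon_j)$. The only other possible image is $(-\varepsilon_j,-\varepsilon_i)$, and it requires length at least $2n-3$, as $\varepsilon_1+\varepsilon_2$ and one of $\varepsilon_a\pm\varepsilon_c$, for each $a\le2<c$, are then sent to negative roots.

For $\pi\in\Sym_n$ we have
\begin{equation}\label{conj}
\pi\,\e_{ij}\,\pi^{-1}=\e_{\pi(i)\pi(j)}\,,\qquad \pi\,\f_{\varepsilon_i}\,\pi^{-1}=\f_{\varepsilon_{\pi(i)}}\,,
\end{equation}
the latter because $\Sym_{n-1}$ commutes with $\tilde f_n$. We also write $\f_\alpha$ for $\f_{ij}$ when $\alpha=\varepsilon_i-\varepsilon_j$ is negative. Being conjugates of Kashiwara operators, all these operators satisfy
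\begin{equation}\label{nonzero}
\f_\alpha b\ne0\ \text{ if }\langle\wt(b),\alpha^\vee\rangle>0\,,\qquad\quad \f_\alpha b=s_\alpha b\ \text{ if }\langle\wt(b),\alpha^\vee\rangle=1\,.
\end{equation}

The goal of this section is the following result, which takes the place of the commutation relations in \cite[Section~5]{LL}.

\begin{theorem}\label{thm:square}
Let $(\alpha,\beta)$ be an adapted pair for $\mu\in[\widehat0,\lambda]$.
\begin{enumerate}
\item If $x$ has weight $\mu+\alpha+\beta$, then $\f_\alpha\f_\beta x=\f_\beta\f_\alpha x\ne0$.
\item If $b$ has weight $\mu$, $\e_\alpha b\ne0$, and $\e_\beta b\ne0$, then $b=\f_\alpha\f_\beta x$ for some vertex $x$.
\end{enumerate}
\end{theorem}

\subsection{Type $A_2$}

Let $T$ be a tableau of content $\gamma$. Let $p=(p_1,p_2)$ and $q=(q_1,q_2,q_3)$ be the shapes filled by its letters $\le2$ and $\le3$, respectively. Set $r:=\min(q_1-p_1,\,p_2-q_3)$, and
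\begin{equation}\label{UL}
U:=q_1-r=p_1+\max(0,\gamma_3-q_2)\,,\qquad L:=q_3+r=p_2-\max(0,q_2-\gamma_3)\,;
\end{equation}
here we used $|q|-|p|=\gamma_3$. The next lemma says that each level set of $r$ is a copy of the hexagon $L\le\gamma_1,\gamma_2,\gamma_3\le U$. These are the familiar layers of a weight diagram of $\mathfrak{sl}_3$; see \cite{BT,Pat} for treatments of this rank in string coordinates.

\begin{lemma}\label{lem:hex}
Consider the crystal of tableaux of shape $q$ in the letters $1,2,3$.
\begin{enumerate}
\item A tableau is determined by its content $\gamma$ and by $r$.
\item The group $\Sym_3$ and the operators $\e_{ij}$ preserve $r$, and hence $U$ and $L$.
\item We have $\e_{ij}T\ne0$ if and only if $\gamma_i<U$ and $\gamma_j>L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tableaux of content $\gamma$ correspond to the pairs $p$ with
\[
p_1+p_2=\gamma_1+\gamma_2\,,\qquad q_1\ge p_1\ge q_2\ge p_2\ge q_3\,,\qquad p_1\ge\gamma_1\ge p_2\,.
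\]
For $m\ge0$, the pair $(p_1+m,p_2-m)$ satisfies these conditions exactly when $m\le r$. So $r$ is the number of tableaux of content $\gamma$ with a larger value of $p_1$ than $T$. This proves (1).

The row word of $T$ is
\[
3^{q_3}\;2^{p_2}\,3^{q_2-p_2}\;1^{\gamma_1}\,2^{p_1-\gamma_1}\,3^{q_1-p_1}\,.
\]
It has $q_1-p_1+\max(0,q_2-\gamma_2)$ unmatched letters $3$, a strictly decreasing function of $p_1$. So $r$ is also the number of tableaux of content $\gamma$ lying on a shorter $2$-string than $T$. This description shows that $s_2$ preserves $r$. The operators $s_1$ and $\tilde e_1$ preserve $p$, and (2) follows.

By (2) and \eqref{conj}, it suffices to prove (3) for $\e_{12}=\tilde e_1$. The condition $\tilde e_1T\ne0$ is equivalent to $\gamma_1<p_1$, and also to $\gamma_2>p_2$. It remains to note that $U\ge p_1$ and $L\le p_2$, with equality in at least one of the two.
\end{proof}

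\begin{corollary}\label{cor:tri}
Let $b\in B(\lambda)$, and let $i,j,k$ be distinct.
\begin{enumerate}
\item Each of $\e_{ij}\e_{jk}b$ and $\e_{jk}\e_{ij}b$, if nonzero, is equal to $\e_{ik}b$.
\item If $\e_{ij}b\ne0$ and $\e_{jk}b\ne0$, then $\e_{ik}b\ne0$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{conj} and (C3), we may work in the crystal of Lemma~\ref{lem:hex}. Each hypothesis gives $\gamma_i<U$ and $\gamma_k>L$, so $\e_{ik}b\ne0$. The vertices compared in (1) have the same content and the same $r$.
\end{proof}

Reading \eqref{UL} in two ways gives the only fact we need about type $A_3$.

\begin{lemma}\label{lem:four}
Assume that the weight $\mu$ of $b\in B(\lambda)$ satisfies $\mu_1\ge\mu_2>\mu_3\ge\mu_4$. If $\e_{12}b\ne0$ and $\e_{34}b\ne0$, then $\e_{32}^2\,b\ne0$.
\end{lemma}

\begin{proof}
By (C3), we may assume that $b$ is a tableau of content $(\mu_1,\mu_2,\mu_3,\mu_4)$. Let $T:=s_2s_1b$ and $T':=s_3T$; their contents are $(\mu_2,\mu_3,\mu_1,\mu_4)$ and $(\mu_2,\mu_3,\mu_4,\mu_1)$. As $\mu_1\ge\mu_4$, we pass from $T$ to $T'$ by changing letters $3$ into $4$. So the two tableaux have the same $p$, and their shapes $q$ and $q'$ satisfy $q_2'\le q_2$.

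Suppose that $\e_{32}^2\,b=0$, that is, $\tilde f_1^2\,T=0$. Then $\mu_2-p_2\le1$. Since $p_2\le\mu_3<\mu_2$, we get $p=(\mu_2,\mu_3)$ and $p_1=p_2+1$. By \eqref{conj}, the hypotheses read $\e_{31}T\ne0$ and $\e_{23}T'\ne0$, so Lemma~\ref{lem:hex}~(3) gives
\[
\mu_1<p_1+\max(0,\mu_1-q_2)\,,\qquad \mu_4>p_2-\max(0,q_2'-\mu_4)\,.
\]
As $p_1\le\mu_1$ and $p_2\ge\mu_4$, neither maximum is $0$. Therefore $p_2<q_2'\le q_2<p_1$, which contradicts $p_1=p_2+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:square}}

Let $\alpha_i,\alpha_k$ be the simple roots defining the pair. Both sides of (1) are nonzero by \eqref{nonzero}.

\textbf{Case 1:} $\mu_{i+1}=\mu_k$. By Corollary~\ref{cor:tri}~(1), both sides of (1) equal $\f_{\alpha+\beta}x$. For (2) we take $x:=\e_{\alpha+\beta}b$, which is nonzero by Corollary~\ref{cor:tri}~(2).

\textbf{Case 2:} $\mu_{i+1}>\mu_k$ and $k<n$. By \eqref{conj}, we may rename the coordinates $i,i+1,k,k+1$ as $1,2,3,4$. Given $x$ as in (1), let $b:=\f_{12}\f_{34}x$ and $b':=\f_{34}\f_{12}x$. We have $\e_{41}x\ne0$ by \eqref{nonzero}, so Corollary~\ref{cor:tri}~(1) gives
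\[
\e_{41}x=\e_{41}\e_{34}\e_{12}b=\e_{31}\e_{12}b=\e_{32}b\,,\qquad
\e_{41}x=\e_{41}\e_{12}\e_{34}b'=\e_{42}\e_{34}b'=\e_{32}b'\,.
\]
Thus both sides of (1) equal $\e_{23}\e_{41}x$.

Given $b$ as in (2), let $z:=\e_{32}b$. By Lemma~\ref{lem:four}, both $z$ and $\e_{32}z$ are nonzero. Since $b=\e_{23}z$, Corollary~\ref{cor:tri}~(1) gives $\e_{13}z=\e_{12}b\ne0$ and $\e_{24}z=\e_{34}b\ne0$. By applying Corollary~\ref{cor:tri}~(2) twice, along the sequence $1,3,2,4$, we get $x:=\e_{14}z\ne0$. Then $\f_\alpha\f_\beta x=\e_{23}\e_{41}x=b$.

\textbf{Case 3:} $k=n$, in type $B$. Here $i+1<n$, so after conjugating by $\Sym_{n-1}$ the two operators are $\tilde f_1$ and $\tilde f_n$, with $n\ge3$. Both statements follow from (C2). \qed

\begin{example}
In type $A_3$, the covers $(5,2,2,1)$ and $(4,3,3,0)$ of $\mu=(4,3,2,1)$ span an interval with seven elements, whose top is $(5,3,2,0)$. In type $C_4$, the covers $(3,0,0,0)$ and $(2,1,1,1)$ of $\mu=(2,1,0,0)$ span a pentagon, whose top is $(3,1,1,0)$. For us, both are the square of the pair $(\alpha_1,\alpha_3)$. Its top corner is $(5,2,3,0)$ in the first case and $(3,0,1,-1)$ in the second.
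\end{example}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{A preorder on the crystal}

\begin{definition}\label{def:step}
Let $x\in B(\lambda)$ have weight $\gamma$. A \emph{step} leads from $x$ to one of the following vertices, which are nonzero by \eqref{nonzero}:
\begin{enumerate}
\item[(i)] $\f_{ij}x$, if $\gamma_i>\gamma_j\ge0$;
\item[(ii)] in types $C$ and $D$, $\f_{ij}x$, if $(\gamma_i,\gamma_j)=(1,-1)$;
\item[(iii)] in type $B$, $\f_{\varepsilon_i}x$, if $\gamma_i=1$ and $\gamma$ has no negative entry.
\end{enumerate}
We write $y\preceq x$ if $y$ is obtained from $x$ by a sequence of steps and actions of elements of $W$. A \emph{head} is a vertex $h\in B(\lambda)^+$ such that $h\preceq x$ implies $x\in Wh$.
\end{definition}

A step along a root $\alpha$ stays in the orbit if $\langle\gamma,\alpha^\vee\rangle=1$. Otherwise $\gamma-\alpha$ lies strictly between $\gamma$ and $s_\alpha\gamma$, so $(\gamma-\alpha)^+<\gamma^+$. Hence
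\begin{equation}\label{mono}
y\preceq x\quad\Longrightarrow\quad y\in Wx\ \text{ or }\ \wt(y)^+<\wt(x)^+\,.
\end{equation}
In particular, every vertex lies below some head. Note also that, for an adapted pair $(\alpha,\beta)$ for $\mu$,
\begin{equation}\label{sides}
\wt(x)=\mu+\alpha+\beta\quad\Longrightarrow\quad\f_\alpha x\preceq x\ \text{ and }\ \f_\beta x\preceq x\,.
\end{equation}
Indeed, $\f_\alpha$ is a step of kind (i), and so is $\f_\beta$ if $k<\ell$; otherwise $\f_\beta$ is of kind (ii) or (iii).

\begin{lemma}\label{lem:down}
Let $b\in B(\lambda)^+$ have weight $\nu$. For each $\mu\lessdot\nu$ there is a unique edge $b\dashrightarrow b'$ with $\wt(b')=\mu$, and $b'\preceq b$. Consequently, every weight $\gamma$ with $\gamma^+\le\nu$ is the weight of a vertex $x\preceq b$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cover}, $\alpha:=\nu-\mu$ is one of three kinds of roots. If it is $\varepsilon_i-\varepsilon_j$ or $\varepsilon_{\ell+1}$, then $\f_\alpha$ is a step of kind (i) or (iii). If it is $\varepsilon_{\ell+1}+\varepsilon_{\ell+2}$, write $\f_\alpha=w\tilde f_1w^{-1}$. The weight of $w^{-1}b$ begins with $(1,-1)$, so $\tilde f_1$ acts on this vertex as a step of kind (ii). For the last statement, follow a saturated chain from $\nu$ down to $\gamma^+$, and then act by $W$.
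\end{proof}

\begin{lemma}\label{lem:up}
Let $b\in B(\lambda)^+$ have weight $\mu$. If $b\preceq h$ and $h\notin Wb$, then $0\ne\e_\alpha b\preceq h$ for some $\alpha\in\Delta_\mu$.
\end{lemma}

\begin{proof}
There is a step from some $x\preceq h$ with $x\notin Wb$ to some $y\in Wb$. By \eqref{conj}, permutations take steps to steps.

We first arrange that $\wt(y)$ has no negative entry. This is automatic in type $A$, and for steps of kind (iii). Otherwise, after a permutation, $y=\tilde f_1x$, and the first two entries of $\wt(y)$ are nonnegative. The remaining signs can be corrected by an element of $W$ fixing $\varepsilon_1$ and $\varepsilon_2$; it commutes with $\tilde f_1$, so it takes our step to a step. In type $D$ there is no parity obstruction: the absolute values of the last $n-2$ entries of $\wt(x)$ add up to at most $|\lambda|-2<n-2$, so one of them is $0$.

Now $\wt(y)$ is a permutation of $\mu$, so by (C1) we may assume that $y=b$. For a step of kind (ii) or (iii), a permutation of the zero entries of $\mu$ fixes $b$, and takes $x$ to $\e_{\alpha_{n-1}}b$ or $\e_{\alpha_n}b$, as required. For a step of kind (i), we have $x=\e_{ij}b$ with $\mu_i\ge\mu_j>0$, because $x\notin Wb$. After exchanging two equal entries if necessary, $i<j$, and then $\alpha_i\in\Delta_\mu$. If $j=i+1$ we are done. Otherwise $\mu_{i+1}>\mu_j-1\ge0$, so a step leads from $x$ to $\e_{j,i+1}\e_{ij}b$, which is $\e_{\alpha_i}b$ by Corollary~\ref{cor:tri}~(1).
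\end{proof}

\subsection{The components in types $A_{n-1}$, $B_n$, $C_n$, and $D_n$}

The next argument is modeled on Newman's diamond lemma \cite{New}.

\begin{proposition}\label{prop:key}
Let $b,b'$ be vertices of the same weight, and let $h,h'$ be heads with $b\preceq h$ and $b'\preceq h'$. Then $b=b'$ if and only if $h=h'$.
\end{proposition}

\begin{proof}
We use descending induction on $\mu:=\wt(b)^+$. By acting with $W$, we may assume that $b$ and $b'$ have weight $\mu$. If $b=h$ or $b'=h'$, the statement follows from the definition of a head, \eqref{mono}, and (C1). Otherwise, Lemma~\ref{lem:up} provides $\alpha_i,\alpha_k\in\Delta_\mu$ with $\e_{\alpha_i}b\preceq h$ and $\e_{\alpha_k}b'\preceq h'$. If $i=k$, we apply the induction hypothesis to these two vertices.

By symmetry, we are left with $i<k$. Let $(\alpha,\beta)$ be the associated adapted pair. Then
\[
u:=\e_\alpha b\preceq h\,,\qquad u':=\e_\beta b'\preceq h'\,.
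\]
Indeed, if $\alpha\ne\alpha_i$, the transposition of $i+1$ and $k$ fixes $b$, so it takes $\e_{\alpha_i}b$ to $u$. The induction hypothesis applies to the weights of $u$ and $u'$. By Theorem~\ref{thm:square}, the equality $b=b'$ is equivalent to the following condition:
\begin{equation}\label{star}
\text{there is a vertex $x$ such that }\f_\beta x=u\text{ and }\f_\alpha x=u'\,.
\end{equation}
We show that $h=h'$ is equivalent to it as well.

Assume \eqref{star}. By \eqref{sides}, a head above $x$ lies above both $u$ and $u'$. By induction, it equals both $h$ and $h'$.

Conversely, assume that $h=h'$, and let $\nu:=\wt(h)$. By \eqref{mono}, we have $\mu+\alpha\le\nu$ and $\mu+\beta\le\nu$. So Lemmas~\ref{lem:join}~(2) and~\ref{lem:down} give a vertex $x\preceq h$ of weight $\mu+\alpha+\beta$. By \eqref{sides}, the vertices $\f_\beta x$ and $\f_\alpha x$ lie below $h$. They have the weights of $u$ and $u'$, so by induction they are $u$ and $u'$.
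\end{proof}

\begin{theorem}\label{thm:main}
Let $\lambda$ be arbitrary in type $A$, and in the stable range \eqref{stable} in types $B$, $C$, $D$. Each component of $\BB(\lambda)^+$ contains a unique head $h$, and $\wt$ is an isomorphism from this component to the Hasse diagram of $[\widehat0,\wt(h)]$. In particular, the components form an atomic decomposition of $B(\lambda)$.
\end{theorem}

\begin{proof}
For a head $h$, let $X_h:=\{b\in B(\lambda)^+ : b\preceq h\}$. By Proposition~\ref{prop:key}, these sets partition $B(\lambda)^+$, and $\wt$ is injective on each of them. By \eqref{mono}, it maps $X_h$ into $[\widehat0,\wt(h)]$. By Lemma~\ref{lem:down}, the edges leaving a vertex $b\in X_h$ end in $X_h$, and correspond bijectively to the weights covered by $\wt(b)$. Hence every weight in $[\widehat0,\wt(h)]$ is reached by a directed path from $h$, so $X_h$ is a component, and it has the stated form.
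\end{proof}

\subsection{The charge in type $A_{n-1}$}

Let $T$ be a tableau with at least two rows, and write its row word as $av$, where $a$ is a letter. The \emph{cyclage} $C(T)$ is the Schensted insertion tableau of $va$. We recall the theorem of Lascoux and Sch\"utzenberger \cite{LS}; see also \cite{LLT} and \cite[Section~5.6]{Lot}.

\begin{theorem}\label{thm:LS}
Iterated cyclage takes any tableau $T$ to a single row, after a number $\co(T)$ of iterations which is constant on $\Sym_n$-orbits. If the charge of a tableau whose content is a partition $\mu$ is defined by $\mathrm{c}(T):=\sum_i(i-1)\mu_i-\co(T)$, then $K_{\lambda,\mu}(t)$ is the sum of $t^{\mathrm{c}(T)}$ over the tableaux of shape $\lambda$ and content $\mu$.
\end{theorem}

\begin{theorem}\label{thm:t}
In type $A$, the components of $\BB(\lambda)^+$ form a $t$-atomic decomposition for the charge. In other words, $A_{\lambda,\nu}(t)$ is the sum of $t^{\mathrm{c}(h)}$ over the heads $h$ of weight $\nu$.
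\end{theorem}

\begin{proof}
We first check the known fact that $\tilde f_1$ preserves $\co$. Assume that $\tilde f_1T\ne0$. The letters $1,2$ of the row word of $T$ form a word $2^i1^j2^k$ with $j>i$, and $\tilde f_1$ changes its last $1$. If $T$ has at least two rows, its row word $av$ has $a\ne1$. So the letters $1,2$ of $va$ form $2^i1^j2^k$ or $2^{i-1}1^j2^{k+1}$, and $\tilde f_1$ changes the same letter. As insertion commutes with $\tilde f_1$, we get $C(\tilde f_1T)=\tilde f_1C(T)$. Since $\tilde f_1$ preserves shapes, $\co(\tilde f_1T)=\co(T)$ follows by induction.

Together with Theorem~\ref{thm:LS}, this shows that $\co$ is constant on each component. Thus, if $h$ is a head of weight $\nu\ge\mu$, the vertex of weight $\mu$ in its component has charge $\mathrm{c}(h)+\langle\nu-\mu,\rho^\vee\rangle$. Theorems~\ref{thm:main} and~\ref{thm:LS} now give
\[
K_{\lambda,\mu}(t)=\sum_{\mu\le\nu\le\lambda}t^{\langle\nu-\mu,\rho^\vee\rangle}\sum_{\substack{h\text{ a head}\\ \wt(h)=\nu}}t^{\mathrm{c}(h)}\,,
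\]
and we conclude by comparing with \eqref{atomic}.
\end{proof}

\section{Additional remarks}\label{sec:rem}

\begin{remarks}
(1) In type $A$, every edge of color $1$ in $B(\lambda)$ is a step in one of its two directions. So the sets $\{b\in B(\lambda): b\preceq h\}$ are the classes generated by $W$ and $\tilde f_1$. Up to the symmetry of the Dynkin diagram, this is Patimo's description of the atoms \cite{Pat}.

(2) In type $D$, the conventions of \cite{LL} allow $\lambda_n<0$. If $|\lambda|$ is then read as a signed sum, the inequality $|\lambda|<n$ admits two weights which are not partitions, namely $(1^{n-1},-1)$ and $(2,1^{n-2},-1)$. The components are intervals for these as well. Indeed, $\kappa:=\lambda-\alpha_{n-1}$ is a partition in the stable range, and every dominant $\mu<\lambda$ has $\mu_n=0$, whence $\mu\le\kappa$. Our proof applies to the set of vertices $b$ with $\wt(b)^+\le\kappa$, because the vertex $x$ in \eqref{star} belongs to this set, by Lemma~\ref{lem:join}~(2). The only remaining vertex of $B(\lambda)^+$ has weight $\lambda$, and its only edge goes to the top of a copy of $[\widehat0,\kappa]$.

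(3) Lecouvey and Lenart conjecture that the decomposition in Theorem~\ref{thm:main} is $t$-atomic in types $B$, $C$, $D$ too, for a suitable statistic. We do not address this conjecture here.
\end{remarks}

\end{document}
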